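\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Knudby proved that on the minimal parabolic subgroup of a simple Lie group of real rank one, every Fourier-Stieltjes function vanishing at infinity lies in the Fourier algebra. We give a short proof of this theorem which treats all the groups at once and does not involve their irreducible representations. A commutation relation in the enveloping algebra shows directly that sufficiently many matrix coefficients are square integrable.
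\end{abstract}

\title[Fourier algebras of parabolic subgroups via commutators]{Fourier Algebras of Parabolic Subgroups\\ via Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The matrix coefficients of the unitary representations of a locally compact group $G$ make up its Fourier-Stieltjes algebra $B(G)$, and those of the left regular representation $\lambda_G$ make up its Fourier algebra $A(G)$. Both algebras go back to Eymard \cite{Eymard}. The Fourier algebra is contained in the Rajchman algebra $B_0(G)=B(G)\cap C_0(G)$, and this paper concerns the case of equality.

\begin{que}\label{q}
Which locally compact groups $G$ satisfy $A(G)=B_0(G)$?
\end{que}

Compact groups do, and by a theorem of Hewitt and Zuckerman \cite{HZ} non-compact abelian groups do not. For second countable groups the equality forces $\lambda_G$ to be completely reducible, as shown by Fig\`a-Talamanca \cite{FT} in the unimodular case and by Baggett and Taylor \cite[Theorem~2.1]{BT} in general. Khalil \cite{Khalil} found that it nevertheless holds for the $ax+b$ group. Knudby \cite[Theorems~2 and~3]{K1} extended Khalil's result in the following two ways.

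\begin{thm}[Knudby]\label{thm:matrix}
The group
\begin{equation}\label{eq:matrix}
P=\left\{\begin{pmatrix} s&a&c\\ 0&s^{-1}&b\\ 0&0&1\end{pmatrix}\ \middle\vert\ a,b,c\in\R,\ s>0\right\}
\end{equation}
satisfies $A(P)=B_0(P)$.
\end{thm}

\begin{thm}[Knudby]\label{thm:main}
Let $G$ be $\SO_0(n,1)$, $\SU(n,1)$ or $\Sp(n,1)$ with $n\geq2$, or $\mathrm F_{4(-20)}$. The minimal parabolic subgroup $P=MAN$ of $G$ satisfies $A(P)=B_0(P)$.
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It lists the irreducible representations of $P$ by Mackey's method, following Wolf \cite{Wolf}. It then decides which of them occur in $\lambda_P$, using a theorem of Kleppner and Lipsman \cite{KL} and a case by case study of the Plancherel measure of the orbits in the dual of $N$. Finally, it shows that $P$ is of type~I and applies a general criterion \cite[Theorem~4]{K1} proved by disintegration. The sequel \cite{K2} generalizes the criterion and obtains further examples by the same method.

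Our proof uses none of these ingredients, and it applies to every connected simple Lie group of real rank one with finite center without appeal to the classification. We deduce both theorems from the following statement, whose hypotheses are checked by computing Lie brackets. We write $\mc U(\mf p)$ for the real enveloping algebra of the Lie algebra $\mf p$ of $P$.

\begin{thm}\label{thm:criterion}
Let $P=(M\times A)\ltimes N$ be a Lie group, where $M$ is compact, $A=\exp(\R H)\simeq\R$, and $N$ is connected and simply connected. Let $\mf z$ be a non-zero central subspace of $\mf n$ containing $[\mf n,\mf n]$. Let $U_1,\dots,U_d$ be a basis of $\mf n$ which ends with a basis $Z_1,\dots,Z_r$ of $\mf z$, and put
$$
\Delta=Z_1^2+\dots+Z_r^2\in\mc U(\mf p).
$$
Assume the following.
\begin{enumerate}
\item $\Ad(m\exp tH)\Delta=e^{2t}\Delta$ for all $m\in M$ and $t\in\R$.
\item There are $Q_1,\dots,Q_d\in\mc U(\mf p)$ such that $[U_i,Q_j]=\delta_{ij}\Delta$ whenever $i\geq j$.
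\end{enumerate}
Then $A(P)=B_0(P)$.
\end{thm}

The proof is an integration by parts. In any representation $\pi$, multiplying a coefficient $\la\pi(g)\Delta^kx,\Delta^ky\ra$ by a coordinate of $g$ costs only a bounded number of factors $\Delta$. Since coefficients are bounded, those with $k$ large must decay quickly.

The argument draws on several known ideas. Applying powers of a differential operator to obtain decay is the method of vanishing moments from wavelet theory; see F\"uhr \cite[Section~4]{Fuhr}. Commutators with a conjugate operator are used to estimate matrix coefficients by Richard and Tiedra de Aldecoa \cite{RT1,RT2}. A fractional power of $\Delta$ occurs in the Plancherel formula of Keene, Lipsman and Wolf \cite{KLW}, and relations like (2) are familiar from the work of Gelfand and Kirillov \cite{GK} and Joseph \cite{Joseph} on enveloping algebras. Our verification of (2) in rank one is a variant of Kor\'anyi's computation \cite{Koranyi} showing that $N$ is of Heisenberg type. The last step, in which the vectors fixed by a non-compact subgroup are discarded, is the same as in \cite{K1}.

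After recalling a lemma of Godement in Section~\ref{sec:fourier}, we prove Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}. Theorems~\ref{thm:matrix} and~\ref{thm:main} follow in Sections~\ref{sec:matrix} and~\ref{sec:parabolic}. Section~\ref{sec:remarks} gives further examples and, independently of the rest, a short proof of Knudby's general criterion without its type~I hypothesis.

\section{The Fourier and Fourier-Stieltjes algebras}\label{sec:fourier}

All representations are unitary and strongly continuous, and $L^2(G)$ refers to a left Haar measure. For a representation $(\pi,\mc H)$ of $G$ and $x,y\in\mc H$ we write
$$
\phi_{x,y}(g)=\la\pi(g)x,y\ra,\qquad g\in G.
$$
We use the basic facts from \cite{Eymard} that the norm of $B(G)=C^*(G)^*$ satisfies $\|\phi_{x,y}\|_\infty\leq\|\phi_{x,y}\|\leq\|x\|\|y\|$, and that $A(G)$ is a closed subspace of $B(G)$ contained in $C_0(G)$. The next lemma is due to Godement (see \cite[Section~13.8]{Dixmier}). We include a standard proof.

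\begin{lem}\label{lem:L2}
If $\phi_{x,x}\in L^2(G)$, then $\phi_{x,x}\in A(G)$.
\end{lem}

\begin{proof}
We may assume that $x$ is cyclic. Define $Ty=\la y,\pi(\cdot)x\ra$ for those $y\in\mc H$ for which this function lies in $L^2(G)$. The operator $T$ is closed and injective, and $T\pi(g)=\lambda_G(g)T$. Its domain is invariant and contains $x$, so it is dense. In the polar decomposition $T=W|T|$, the operator $W$ is therefore an isometry intertwining $\pi$ and $\lambda_G$. Thus $\phi_{x,x}=\la\lambda_G(\cdot)Wx,Wx\ra$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

Let $P$ be as in Theorem~\ref{thm:criterion}. Since $[\mf n,\mf n]$ is central in $\mf n$, we have
$$
\exp(t_1U_1)\cdots\exp(t_dU_d)=\exp\Big(\sum_j t_jU_j+\tfrac12\sum_{i<j\leq d-r}t_it_j[U_i,U_j]\Big),
$$
so the coordinates $t_1,\dots,t_d$ on $N$ differ from the exponential coordinates by a volume preserving shear. Hence each $g\in P$ is uniquely of the form
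\begin{equation}\label{eq:coordinates}
g=m\exp(t_0H)\exp(t_1U_1)\cdots\exp(t_dU_d),\qquad m\in M,\ t_j\in\R,
\end{equation}
and $dm\,dt_0\cdots dt_d$ is a left Haar measure. We regard the $t_j$ as functions on $P$. By (1) and the centrality of $\mf z$ in $\mf n$,
\begin{equation}\label{eq:semi}
\Ad(g)\Delta=e^{2t_0}\Delta .
\end{equation}

Fix a representation $(\pi,\mc H)$ of $P$. Recall that the smooth vectors of any representation of a Lie group are dense. The algebra $\mc U(\mf p)$ acts on the space $\mc H^\infty$ of smooth vectors, with
$$
\pi(g)ux=(\Ad(g)u)\pi(g)x,\qquad \la ux,y\ra=\la x,u^*y\ra .
$$
Here $u\mapsto u^*$ is the anti-automorphism with $X^*=-X$ for $X\in\mf p$, so $\Delta^*=\Delta$. Put
$$
D_k=\Delta^k\mc H^\infty,\qquad k\geq0.
$$
By \eqref{eq:semi}, $D_k$ is invariant under $\pi(P)$. Differentiating \eqref{eq:semi} gives $[X,\Delta]\in\R\Delta$ for $X\in\mf p$, so $D_k$ is also invariant under $\mc U(\mf p)$.

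\begin{lem}\label{lem:fixed}
Every vector orthogonal to $D_k$ is fixed by $\exp\mf z$.
\end{lem}

\begin{proof}
The space $D_k^\perp$ is closed and invariant, so it suffices to consider a smooth vector $y\in D_k^\perp$. Then $\Delta^ky$ is orthogonal to $\mc H^\infty$ and hence zero. If $\Delta^jy=0$ with $j\geq2$, then $\|\Delta^{j-1}y\|^2=\la\Delta^jy,\Delta^{j-2}y\ra=0$. So $\Delta y=0$, and $\sum_i\|Z_iy\|^2=-\la\Delta y,y\ra=0$.
\end{proof}

\begin{lem}\label{lem:decay}
There is $k$ such that $\phi_{x,y}\in L^2(P)$ for all $x,y\in D_k$.
\end{lem}

\begin{proof}
Let $F_k$ be the linear span of the products $b\,\phi_{x,y}$, where $b$ is a bounded function on $P$ and $x,y\in D_k$. Then $F_0\supseteq F_1\supseteq\cdots$, and all functions in $F_0$ are bounded. Call $f\colon P\to\C$ \emph{tame} if for every $k$ there is $l$ with $fF_l\subseteq F_k$. The tame functions form an algebra containing the bounded functions. In particular, a function whose absolute value is dominated by a tame function is tame. We claim that $e^{\pm2t_0},t_1,\dots,t_d$ are tame.

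For $x,y\in D_k$, equation \eqref{eq:semi} gives
$$
e^{2t_0}\phi_{\Delta x,\Delta y}=\phi_{\Delta^2x,y},\qquad
e^{-2t_0}\phi_{\Delta x,\Delta y}=\phi_{x,\Delta^2y}.
$$
So $e^{\pm2t_0}F_{k+1}\subseteq F_k$, and $e^{\pm2t_0}$ are tame.

Let $j\geq1$, and suppose that $t_i$ is tame for $1\leq i<j$. Split \eqref{eq:coordinates} as $g=hh'$, where $h'=\exp(t_jU_j)\cdots\exp(t_dU_d)$. Since $\Delta$ commutes with $\mf n$, condition (2) gives $\Ad(h')Q_j=Q_j+t_j\Delta$, and therefore
\begin{equation}\label{eq:key}
\Ad(g)(Q_j-t_j\Delta)=\Ad(h)Q_j.
\end{equation}
As $M$ is compact and each $\ad U_i$ is nilpotent on $\mf p$, the matrix entries of $\Ad(h)$ on $\mf p$ are bounded by $Ce^{C|t_0|}\prod_{1\leq i<j}(1+t_i^2)^C$ for some integer $C$. So they are tame functions of $g$. Expanding in monomials, we can write $\Ad(h)Q_j$ as a finite sum $\sum_\nu f_\nu(g)u_\nu$, where the $u_\nu\in\mc U(\mf p)$ are fixed and the $f_\nu$ are polynomials in these entries, hence tame. Now apply both sides of \eqref{eq:key} to $\pi(g)x$ and take the inner product with $y$. The result is
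$$
t_j\,\phi_{\Delta x,y}=\phi_{Q_jx,y}-\sum_\nu f_\nu\,\phi_{x,u_\nu^*y},\qquad x,y\in D_l .
$$
Thus $t_jF_{l+1}\subseteq F_l+\sum_\nu f_\nu F_l$, which lies in any given $F_k$ when $l$ is large. So $t_j$ is tame, and the claim follows by induction.

The function $\rho=\cosh(2t_0)\prod_{j=1}^d(1+t_j^2)$ is therefore tame. Choose $k$ with $\rho F_k\subseteq F_0$. For $x,y\in D_k$ the function $\rho\,\phi_{x,y}$ is bounded, and $1/\rho\in L^2(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\phi\in B_0(P)$ be a coefficient of $(\pi,\mc H)$, and take $k$ as in Lemma~\ref{lem:decay}. By Lemma~\ref{lem:L2} and polarization, $\phi_{x,y}\in A(P)$ for all $x,y\in D_k$. Since $A(P)$ is closed, the same holds for $x,y\in\overline{D_k}$. The invariant decomposition $\mc H=\overline{D_k}\oplus D_k^\perp$ thus gives $\phi=\phi_1+\phi_2$, where $\phi_1\in A(P)$ and, by Lemma~\ref{lem:fixed}, $\phi_2$ is constant on the cosets of $\exp\mf z$. These cosets are closed and non-compact, while $\phi_2=\phi-\phi_1$ vanishes at infinity. Hence $\phi_2=0$.
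\end{proof}

\section{Proof of Theorem~\ref{thm:matrix}}\label{sec:matrix}

For the group \eqref{eq:matrix}, let $M$ be trivial, let $H=\diag(1,-1,0)$, and let $N$ be the subgroup where $s=1$. In terms of matrix units, take $U_1=E_{12}$, $U_2=E_{23}$, $U_3=E_{13}$ and $\mf z=\R U_3$, so that $\Delta=U_3^2$. The element $U_3$ is central in $\mf n$, and
$$
[U_1,U_2]=U_3,\qquad [H,U_3]=U_3.
$$
Hence condition (1) of Theorem~\ref{thm:criterion} holds, and condition (2) holds with
$$
Q_1=U_2U_3,\qquad Q_2=-U_1U_3,\qquad Q_3=-HU_3 .
$$
Theorem~\ref{thm:matrix} follows.

\section{Minimal parabolic subgroups}\label{sec:parabolic}

Let $G$ be a connected simple Lie group of real rank one with finite center, with Iwasawa decomposition $G=KAN$ and Cartan involution $\theta$. We recall the standard structure theory that we need \cite[Chapter~VI]{Knapp}. The centralizer $M$ of $A$ in $K$ is compact, $N$ is simply connected, and $P=(M\times A)\ltimes N$. Normalize $H\in\mf a$ so that the largest restricted root takes the value $1$ on it, and let $\mf g_\gamma$ be the eigenspace of $\ad H$ for the eigenvalue $\gamma$. Then
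$$
\mf a=\R H=\{X\in\mf g_0\mid\theta X=-X\},\qquad \mf n=\mf g_{1/2}\oplus\mf g_1,\qquad \mf p=\mf g_0\oplus\mf n,
$$
where $\mf g_{1/2}$ may be zero. Moreover $[\mf g_\gamma,\mf g_{\gamma'}]\subseteq\mf g_{\gamma+\gamma'}$, $\theta\mf g_\gamma=\mf g_{-\gamma}$, and $\mf g_\gamma=0$ for $\gamma>1$. If $B$ is the Killing form, then $\la X,Y\ra=-cB(X,\theta Y)$ is an $\Ad(M)$-invariant inner product on $\mf g$ for every $c>0$, and we choose $c$ so that $\|H\|=1$. The spaces $\mf g_\gamma$ are mutually orthogonal, and the adjoint of $\ad X$ is $-\ad\theta X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mf z=\mf g_1$. This space is central in $\mf n$ and contains $[\mf n,\mf n]$. Choose an orthonormal basis $U_1,\dots,U_d$ of $\mf n$ with $U_j\in\mf g_{\gamma_j}$ and $\gamma_1\leq\dots\leq\gamma_d$. It ends with an orthonormal basis $Z_1,\dots,Z_r$ of $\mf z$. On $\mf z$ the group $M$ acts orthogonally and $\exp tH$ acts as the scalar $e^t$, so condition (1) of Theorem~\ref{thm:criterion} holds.

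For condition (2), note first that
\begin{equation}\label{eq:H}
\la[\theta V,U],H\ra=\la U,[H,V]\ra,\qquad U,V\in\mf g .
\end{equation}
If $Z\in\mf z$, then $[\theta Z,Z]$ lies in $\mf g_0$ and is negated by $\theta$. So it is a multiple of $H$, and \eqref{eq:H} shows that
\begin{equation}\label{eq:ZZ}
[\theta Z,Z]=\|Z\|^2H .
\end{equation}
Since $[Z_k,\theta U_j]\in\mf g_{1-\gamma_j}\subseteq\mf p$, we may define
$$
Q_j=\frac1{\gamma_j}\sum_{k=1}^r[Z_k,\theta U_j]\,Z_k\in\mc U(\mf p).
$$
Fix $i\geq j$. As $U_i$ commutes with $\mf z$, we have $[U_i,Q_j]=\gamma_j^{-1}\sum_k(TZ_k)Z_k$, where
$$
TZ=[U_i,[Z,\theta U_j]]=[Z,[U_i,\theta U_j]],\qquad Z\in\mf z.
$$
The map $T$ takes values in $\mf g_{1+\gamma_i-\gamma_j}$, which is $\mf z$ or $0$. By \eqref{eq:ZZ} and \eqref{eq:H},
$$
\la TZ,Z\ra=\la[\theta U_j,U_i],[\theta Z,Z]\ra=\|Z\|^2\la U_i,[H,U_j]\ra=\gamma_j\delta_{ij}\|Z\|^2 .
$$
So the symmetric part of $T\colon\mf z\to\mf z$ is the scalar $\gamma_j\delta_{ij}$. Because the $Z_k$ commute, the sum $\sum_k(TZ_k)Z_k=\sum_{k,l}\la TZ_k,Z_l\ra Z_lZ_k$ depends only on this symmetric part. Hence $[U_i,Q_j]=\delta_{ij}\Delta$, and Theorem~\ref{thm:criterion} applies.
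\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The same elements $Q_j$ account for other known answers to Question~\ref{q}. For $G=\SU(n,1)$ we have $\dim\mf z=1$, so $Q_d=-HZ_1$ and all the $Q_j$ lie in $\mc U(\mf a\oplus\mf n)$. Theorem~\ref{thm:criterion} then applies to $M'AN$ for every closed subgroup $M'$ of $M$. The case of $AN$ is the last proposition of \cite{K1}. In Section~\ref{sec:matrix} one may replace $H$ by $\diag(1,\tau,0)$ for any real $\tau$, which gives the uncountable family of examples in \cite{K2}. On the other hand, Theorem~\ref{thm:main} does not extend to $\SL_3(\R)$; see \cite{K2}.

We have not used the general criterion \cite[Theorem~4]{K1}. It is not limited to Lie groups, so we finish with a direct proof of it. In \cite{K1} the group is also assumed to be of type~I. That assumption can be dropped, because any decomposition into irreducibles will do, unique or not.

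\begin{prop}
Let $G$ be a second countable locally compact group with a closed non-compact subgroup $L$. Suppose that each irreducible representation of $G$ which is non-trivial on $L$ is contained in $\lambda_G$. Then $A(G)=B_0(G)$, and $\lambda_G$ is completely reducible.
\end{prop}

\begin{proof}
Let $\phi\in B_0(G)$. It is a coefficient $\phi_{x,y}$ of a representation on a separable Hilbert space, and every such representation is a direct integral $\int_S^\oplus\pi_s\,d\mu(s)$ of irreducible ones \cite[Theorem~8.5.2 and Section~18.7]{Dixmier}. Thus $\phi=\int_S\phi_s\,d\mu(s)$ pointwise, where $\phi_s=\la\pi_s(\cdot)x_s,y_s\ra$ and $\int_S\|x_s\|\|y_s\|\,d\mu(s)<\infty$. The set $S_1$ of those $s$ for which $\pi_s$ is non-trivial on $L$ is measurable, since $L$ is separable.

For $s\in S_1$ the function $\phi_s$ lies in the separable Banach space $A(G)$. For each $\psi\in A(G)$ the distance $\|\phi_s-\psi\|$ is measurable in $s$, being the supremum of $|\int_G f(\phi_s-\psi)|$ over a fixed countable set of $f\in L^1(G)$. Hence $\int_{S_1}\phi_s\,d\mu(s)$ exists as a Bochner integral in $A(G)$. Its difference from $\phi$ vanishes at infinity and is constant on the cosets of $L$, so it is zero. This proves $\phi\in A(G)$.

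We have also shown that the coefficients of the irreducible subrepresentations of $\lambda_G$ span a dense subspace of $A(G)$. Let $p$ be the projection onto the closed span of the irreducible subspaces of $L^2(G)$. It commutes with the unitaries in $\lambda_G(G)'$, so it belongs to $\lambda_G(G)''$. The latter algebra is the dual of $A(G)$, an operator $T$ acting by $\la\lambda_G(\cdot)\xi,\eta\ra\mapsto\la T\xi,\eta\ra$ \cite{Eymard}. The functional $1-p$ vanishes on a dense subspace, so $p=1$, and $\lambda_G$ is completely reducible.
\end{proof}

\end{document}
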